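\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}
\title[The second eigenvalue on the projective plane]{A direct proof of
the isoperimetric inequality for the second non-zero eigenvalue on the
projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nadirashvili and Penskoi that
the second non-zero Laplace eigenvalue of a projective plane of unit
area is less than $20\pi,$ and that this constant is sharp. Conical
singularities are allowed. The test functions are built from three
explicit quaternionic polynomials and the solution of one Poisson
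equation. The orthogonality conditions are solved by diagonalizing a
$3\times3$ Hermitian matrix. No existence theory for maximal metrics,
harmonic maps or degree theory is used.
\end{abstract}

\maketitle

\section{Introduction}

For a closed connected surface $M$ with a Riemannian metric $g,$ write
$$
0=\lambda_0(M,g)<\lambda_1(M,g)\leqslant\lambda_2(M,g)\leqslant\dots
$$
for the spectrum of the Laplace-Beltrami operator, listed with
multiplicities. The isoperimetric problem for the $k$-th eigenvalue
concerns the scale invariant quantities
$$
\bar\lambda_k(M,g)=\lambda_k(M,g)\Area(M,g),\qquad
\Lambda_k(M)=\sup_g\bar\lambda_k(M,g).
$$
The supremum is finite by the work of Yang and Yau~\cite{YY} and
Korevaar~\cite{Kor}. A metric attaining it is called {\em maximal}.

The first sharp results were obtained with test functions. In 1970
Hersch~\cite{Her} found that $\Lambda_1(\mathbb{S}^2)=8\pi,$ and in 1982
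Li and Yau~\cite{LY} found that $\Lambda_1(\mathbb{RP}^2)=12\pi.$
Nadirashvili~\cite{Nad} in 2002, and later Petrides~\cite{Pet14},
obtained $\Lambda_2(\mathbb{S}^2)=16\pi$ by folding the sphere along a
circle.

The value $\Lambda_2(\mathbb{RP}^2)=20\pi$ is due to Nadirashvili and
Penskoi~\cite{NP}. Their argument is indirect. If the supremum were
larger, an existence theorem~\cite{Pet18,KNPP} would produce a maximal
metric, induced by a branched minimal immersion into a sphere. They
exclude such an immersion using a multiplicity bound, the Calabi-Barbosa
theorem and the singularity theory of twistor lifts.

In 2021 Karpukhin~\cite{Kar} published a proof that
$\Lambda_k(\mathbb{RP}^2)=4\pi(2k+1)$ for every $k.$ It starts from the
same existence theorem and continues with index estimates for harmonic
spheres, obtained by twistor methods.

Folding has also been applied to this problem. On the projective plane
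it gives the non-sharp bound $24\pi,$ see Kim~\cite{Kim} and Eddaoudi
and Girouard~\cite{EG}. A recent preprint of Pigazzini~\cite{Pig}
combines folding with delicate conformal area estimates to treat the
second eigenvalue of the torus.

Our purpose is to prove the theorem of~\cite{NP} by a direct choice of
test functions.

\begin{Theorem}[Nadirashvili, Penskoi]\label{main}
Every metric $g$ on $\mathbb{RP}^2,$ smooth or with finitely many
conical singularities, satisfies
\begin{equation}\label{strict}
\bar\lambda_2(\mathbb{RP}^2,g)<20\pi.
\end{equation}
There are smooth metrics of area one along which $\lambda_2$ tends to
$20\pi,$ and which converge to a round projective plane of area $3/5$
and a round sphere of area $2/5$ joined at one point. Consequently,
$\Lambda_2(\mathbb{RP}^2)=20\pi,$ and no maximal metric exists, with or
without conical singularities.
\end{Theorem}

\begin{Remark}
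The proof uses only uniformization, the solvability of the Poisson
equation, the Sobolev and Rellich theorems, the variational principle,
and the first eigenvalues of the round $\mathbb{S}^2$ and
$\mathbb{RP}^2.$ It does not give Karpukhin's theorem for $k\geqslant3.$
\end{Remark}

\begin{Remark}
In the method of Hersch, Yang, Yau and Li, the test functions are the
components of a map to a unit sphere. The orthogonality conditions are
then non-linear and are solved topologically. We let the length of the
test map vary, so that the map depends quadratically on its parameters.
With a suitable weight, the variation of the length improves the energy
estimate, and the improvement makes~\eqref{strict} strict.
\end{Remark}

\begin{Remark}
Several ingredients come from elsewhere. Composing a holomorphic curve
with the quaternionic Hopf map is the twistor construction of
Bryant~\cite{Bry}, which is also used in~\cite{NP}; our curves need not
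be horizontal. Hermitian products of holomorphic sections serve as test
functions in the work of Bourguignon, Li and Yau~\cite{BLY}. Polynomials
weighted by the exponential of a potential are the zero modes of
Aharonov and Casher~\cite{AC}. The linear algebra of
Section~\ref{proof} is the classical construction of the circular
sections of an ellipsoid, see~\cite{CKZ} for complex Hermitian matrices.
The degenerating metrics are an instance of the construction of Colbois
and El Soufi~\cite{CE}. What we have not found in the literature is
inequality~\eqref{energy} and its use for this problem.
\end{Remark}

Section~\ref{conical} fixes the class of metrics and the form of the
variational principle that we need. The test functions are constructed
in Section~\ref{polynomials}, and their energy is estimated in
Section~\ref{hopf}. Section~\ref{bubble} treats the degenerating metrics.
The proof of Theorem~\ref{main} is completed in Section~\ref{proof}.

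\section{Metrics with conical singularities and the variational
principle}\label{conical}

We begin by reducing to a weighted eigenvalue problem on the round
projective plane. Identify $\mathbb{S}^2$ with $\mathbb{C}\cup\{\infty\},$
and $\mathbb{RP}^2$ with its quotient by $\sigma(z)=-1/\bar z.$ The round
metric and its Laplacian are
$$
g_0=\frac{4|dz|^2}{(1+|z|^2)^2},\qquad
\Delta_0=-(1+|z|^2)^2\partial_z\partial_{\bar z}.
$$
Let $dA_0$ be the area element of $g_0.$ The projective plane has area
$2\pi$ and first non-zero eigenvalue $6.$ The sphere has area $4\pi$ and
first non-zero eigenvalue $2.$ Integrals are taken over $\mathbb{RP}^2$
unless a domain is indicated.

\begin{Definition}
A metric has a conical singularity at a point if, in a complex
coordinate $\zeta$ centered there, it equals $|\zeta|^{2\alpha}|d\zeta|^2$
times a positive continuous function, with $\alpha>-1.$
\end{Definition}

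Let $g$ be a metric as in Theorem~\ref{main}. Its conformal structure
extends over the singular points, so by uniformization we may assume that
$$
g=wg_0,\qquad dA=w\,dA_0.
$$
Here $w$ is smooth and positive outside a finite set, and $w\in L^p$ for
some $p>1.$ The Dirichlet energy
$$
E(u)=\int|\nabla u|^2\,dA_0
$$
is conformally invariant, and we compute it with respect to $g_0.$

The eigenvalues of $g$ are those of the form $E$ on $H^1(\mathbb{RP}^2)$
relative to $L^2(dA).$ The embedding $H^1\subset L^2(dA)$ is compact by
the H\"older inequality and the Rellich theorem. Hence there are
orthonormal eigenfunctions $\varphi_0,\varphi_1,\dots,$ with $\varphi_0$
a positive constant, and the usual variational principle holds.

\begin{Lemma}\label{variational}
If $\lambda_2(\mathbb{RP}^2,g)\geqslant1,$ then every
$u\in H^1(\mathbb{RP}^2,\mathbb{R}^n)$ satisfies
$$
\int|u|^2\,dA-E(u)\leqslant
\left|\int u\varphi_0\,dA\right|^2+\left|\int u\varphi_1\,dA\right|^2.
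$$
\end{Lemma}

\noindent{\bf Proof.} Put $c_k=\int u\varphi_k\,dA$ and
$u^\perp=u-c_0\varphi_0-c_1\varphi_1.$ The components of $u^\perp$ are
orthogonal to $\varphi_0$ and $\varphi_1,$ so
$$
E(u)\geqslant E(u^\perp)\geqslant\int|u^\perp|^2\,dA
=\int|u|^2\,dA-|c_0|^2-|c_1|^2.\quad\Box
$$

\section{Quaternionic polynomials and functions on the projective
plane}\label{polynomials}

This Section provides the material for the test functions: a space of
polynomials, which is the same for all metrics, and a weight, which
depends on $g.$

Write the quaternions as $\mathbb{H}=\mathbb{C}\oplus\mathbb{C}j,$ where
$j\zeta=\bar\zeta j$ for $\zeta\in\mathbb{C}.$ We view $\mathbb{H}$ as
$\mathbb{C}^2,$ with complex scalars acting {\em on the left}. Right
multiplication by a quaternion is then complex linear.

\begin{Definition}
Let $\mathcal{P}$ be the space of functions $\mathbb{C}\to\mathbb{H}$ of
the form $s_0q_0+s_1q_1+s_2q_2,$ where $q_0,q_1,q_2\in\mathbb{H}$ and
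$$
s_0=1+z^5j,\qquad s_1=z-z^4j,\qquad s_2=z^2+z^3j.
$$
\end{Definition}

Each element of $\mathcal{P}$ is a holomorphic polynomial map
$\mathbb{C}\to\mathbb{C}^2,$ whose coefficients at $1,z,z^2$ are
$q_0,q_1,q_2.$ Thus $\mathcal{P}$ is a right $\mathbb{H}$-vector space of
dimension $3,$ and its non-zero elements have finitely many zeroes.

\begin{Lemma}\label{descend}
For $a,b\in\mathcal{P},$ the function $(1+|z|^2)^{-5}\bar ab$ defines a
smooth $\mathbb{H}$-valued function on $\mathbb{RP}^2.$
\end{Lemma}

\noindent{\bf Proof.} Since $s_m=z^m+(-1)^mz^{5-m}j,$ we have
$$
s_m(\sigma(z))=(-1)^m\bar z^{-m}-\bar z^{m-5}j=-\bar z^{-5}j\,s_m(z).
$$
Hence $a(\sigma(z))=-\bar z^{-5}j\,a(z)$ for all $a\in\mathcal{P}.$
Replacing $z$ by $\sigma(z)$ therefore multiplies $\bar ab$ by
$|z|^{-10},$ while it multiplies $(1+|z|^2)^{-5}$ by $|z|^{10}.$ The
product is $\sigma$-invariant. It is smooth at $0,$ and so also
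at~$\infty.$ $\Box$

\medskip

The constant $20\pi$ enters through the next Lemma.

\begin{Lemma}\label{weight}
If $\Area(\mathbb{RP}^2,g)=20\pi,$ then there is a real function
$\psi\in W^{2,p}(\mathbb{RP}^2)$ such that $h=e^\psi(1+|z|^2)^{-5}$
satisfies
\begin{equation}\label{poisson}
\Delta_0\log h=\frac{w}{2}\quad\text{on }\mathbb{C}.
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} As $\Delta_0\log(1+|z|^2)=-1,$
equation~\eqref{poisson} reads $\Delta_0\psi=w/2-5.$ The right-hand side
lies in $L^p(\mathbb{RP}^2)$ and has integral $10\pi-5\cdot2\pi=0,$ so a
solution exists. $\Box$

\medskip

The function $\psi$ is smooth wherever $w$ is. In dimension two,
$W^{2,p}\subset C^0\cap W^{1,2p}$ for $p>1,$ so $e^\psi\in W^{2,p}.$ By
Lemma~\ref{descend}, every product $h\bar ab$ with $a,b\in\mathcal{P}$ is
a function on $\mathbb{RP}^2$ of class $W^{2,p}.$ In particular it is
continuous and belongs to $H^1.$

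\section{The Hopf map and the energy of test functions}\label{hopf}

We now prove the only estimate needed for~\eqref{strict}. Consider the
Hopf map
$$
U:\mathbb{H}^2\longrightarrow\mathbb{R}\oplus\mathbb{H}=\mathbb{R}^5,
\qquad U(a,b)=(|a|^2-|b|^2,\;2\bar ab).
$$
It is a homogeneous quadratic map with $|U(v)|=|v|^2$ and
$U(\zeta v)=|\zeta|^2U(v)$ for $\zeta\in\mathbb{C}.$

\begin{Lemma}\label{differential}
For $v,\xi\in\mathbb{H}^2$ and $\zeta\in\mathbb{C},$
$$
dU_v(\zeta v)=2(\re\zeta)\,U(v),\qquad|dU_v(\xi)|\leqslant2|v||\xi|.
$$
\end{Lemma}

\noindent{\bf Proof.} For the identity, differentiate
$U((1+t\zeta)v)=|1+t\zeta|^2U(v)$ at $t=0.$ The expression $dU_v(\xi)$ is
real bilinear in $v$ and $\xi,$ so for the inequality we may take
$|v|=|\xi|=1.$ Then
$$
|dU_v(\xi)|=\tfrac12|U(v+\xi)-U(v-\xi)|
\leqslant\tfrac12\left(|v+\xi|^2+|v-\xi|^2\right)=2.\quad\Box
$$

\begin{Proposition}\label{energy-proposition}
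Let $\Area(\mathbb{RP}^2,g)=20\pi$ and let $h$ be the weight from
Lemma~\ref{weight}. For $a,b\in\mathcal{P}$ put
$$
u=h\,U(a,b),\qquad\rho=|u|=h\,(|a|^2+|b|^2).
$$
Then
\begin{equation}\label{energy}
E(u)+2E(\rho)\leqslant\int|u|^2\,dA.
\end{equation}
\end{Proposition}

\noindent{\bf Proof.} We compute in the coordinate $z=x+iy,$ away from
the singular points. Let $\langle\cdot,\cdot\rangle$ be the Hermitian
product of $\mathbb{H}^2=\mathbb{C}^4,$ linear in the first argument. Set
$$
v=(a,b),\qquad\ell=\log h,\qquad\xi=v_z+\ell_zv.
$$
Since $v$ is holomorphic, $v_x=v_z$ and $v_y=iv_z.$ Also
$2\re\ell_z=\ell_x$ and $2\re(i\ell_z)=\ell_y.$ The identity in
Lemma~\ref{differential} gives
$$
u_x=h\,dU_v(\xi),\qquad u_y=h\,dU_v(i\xi),
$$
and the inequality in the same Lemma gives
\begin{equation}\label{first}
|u_x|^2+|u_y|^2\leqslant8h^2|v|^2|\xi|^2=8\rho h|\xi|^2.
\end{equation}

Next we differentiate $\rho=h\langle v,v\rangle.$ We have
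$\rho_z=h\langle\xi,v\rangle$ and $\xi_{\bar z}=\ell_{z\bar z}v,$ whence
$$
\rho_{z\bar z}=h\langle\xi,v_z+\ell_zv\rangle+h\langle\xi_{\bar z},v\rangle
=h|\xi|^2+\ell_{z\bar z}\rho.
$$
Multiplying by $(1+|z|^2)^2$ and using~\eqref{poisson}, we get
\begin{equation}\label{second}
(1+|z|^2)^2h|\xi|^2=\tfrac12w\rho-\Delta_0\rho.
\end{equation}
Formulas~\eqref{first} and~\eqref{second} yield the pointwise bound
$$
|\nabla u|^2=\tfrac14(1+|z|^2)^2\left(|u_x|^2+|u_y|^2\right)
\leqslant w\rho^2-2\rho\Delta_0\rho.
$$
Integrate it against $dA_0$ and use $\int\rho\Delta_0\rho\,dA_0=E(\rho).$
This last identity holds for every $\rho\in W^{2,p},$ by approximation
with smooth functions, so the singular points contribute nothing. The
result is~\eqref{energy}. $\Box$

\section{Metrics degenerating to a projective plane and a
sphere}\label{bubble}

The sharpness of the constant $20\pi$ is well known, see~\cite{CE}. We
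include a proof for an explicit family. Let
$$
\gamma_\varepsilon=\frac{4\varepsilon^2|dz|^2}{(\varepsilon^2+|z|^2)^2}
$$
be the pull-back of $g_0$ by $z\mapsto z/\varepsilon.$ Since
$\sigma^*\gamma_\varepsilon=\gamma_{1/\varepsilon},$ the sum
$$
g_\varepsilon=3g_0+\gamma_\varepsilon+\gamma_{1/\varepsilon}
$$
is a smooth metric on $\mathbb{RP}^2,$ of area $6\pi+4\pi=10\pi.$

\begin{Proposition}\label{sharp}
As $\varepsilon\to0,$ the surfaces $(\mathbb{RP}^2,g_\varepsilon)$ converge
in the measured Gromov-Hausdorff sense to $(\mathbb{RP}^2,3g_0)$ and
$(\mathbb{S}^2,g_0)$ joined at one point. Moreover,
$\liminf_{\varepsilon\to0}\lambda_2(\mathbb{RP}^2,g_\varepsilon)\geqslant2.$
\end{Proposition}

\noindent{\bf Proof.} We use the fundamental domain $|z|\leqslant1.$ Fix
$0<r<1$ and let $\varepsilon<r^2.$ On $r\leqslant|z|\leqslant1$ the metrics
converge smoothly to $3g_0.$ On $|z|\leqslant\varepsilon/r,$ written in the
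coordinate $\zeta=z/\varepsilon,$ they converge smoothly to $g_0.$ On the
annulus between these two regions,
$g_\varepsilon\leqslant16(1+\varepsilon|z|^{-2})^2|dz|^2,$ so the annulus has
diameter $O(r)$ and area $O(r^2),$ uniformly in $\varepsilon.$ Letting
$r\to0$ proves the first assertion.

Suppose now that
$\lambda_2(\mathbb{RP}^2,g_\varepsilon)\to\lambda<\infty$ along a sequence
$\varepsilon\to0.$ In the span of the first three eigenfunctions of
$g_\varepsilon,$ choose $f_\varepsilon$ of unit $L^2(g_\varepsilon)$-norm such
that
$$
\int f_\varepsilon\,dA_0=0,\qquad\int_{\mathbb{S}^2}F_\varepsilon\,dA_0=0,
\qquad\text{where }F_\varepsilon(\zeta)=f_\varepsilon(\varepsilon\zeta).
$$
Then $E(f_\varepsilon)\leqslant\lambda_2(\mathbb{RP}^2,g_\varepsilon),$ and the
energy of $F_\varepsilon$ on $\mathbb{S}^2$ equals $2E(f_\varepsilon).$ The
normalization reads
\begin{equation}\label{mass}
3\int f_\varepsilon^2\,dA_0+\int_{\mathbb{S}^2}F_\varepsilon^2\,dA_0=1.
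\end{equation}
Along a subsequence, $f_\varepsilon\to f$ on $\mathbb{RP}^2$ and
$F_\varepsilon\to F$ on $\mathbb{S}^2,$ weakly in $H^1$ and strongly in
$L^2.$ The limits have mean zero and satisfy~\eqref{mass}. The two
regions considered above are disjoint, so lower semicontinuity of the
energy gives
$$
\int_{r<|z|<1}|\nabla f|^2\,dA_0+\int_{|\zeta|<1/r}|\nabla F|^2\,dA_0
\leqslant\lambda.
$$
Let $r\to0.$ Since the round first eigenvalues are $6$ and $2,$ we obtain
$$
\lambda\geqslant6\int f^2\,dA_0+2\int_{\mathbb{S}^2}F^2\,dA_0=2.\quad\Box
$$

\section{Proof of Theorem~\ref{main}}\label{proof}

By Proposition~\ref{sharp}, the metrics $g_\varepsilon/(10\pi)$ have area
one, have the required limit, and satisfy
$\liminf\lambda_2\geqslant20\pi.$ All assertions of the Theorem therefore
follow once~\eqref{strict} is established.

Suppose that~\eqref{strict} fails for a metric $g.$ After rescaling,
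$$
\Area(\mathbb{RP}^2,g)=20\pi,\qquad\lambda_2(\mathbb{RP}^2,g)\geqslant1.
$$
Take $h$ from Lemma~\ref{weight} and define two forms on $\mathcal{P},$
$$
B_k(a,b)=\int h\,\bar ab\,\varphi_k\,dA,\qquad k=0,1.
$$
They are quaternionic Hermitian, that is, $B_k(a,bq)=B_k(a,b)q$ for
$q\in\mathbb{H}$ and $B_k(b,a)=\overline{B_k(a,b)}.$ The form $B_0$ is
positive definite. For the test map $u=h\,U(a,b)$ we have
$$
\int u\varphi_k\,dA=\bigl(B_k(a,a)-B_k(b,b),\;2B_k(a,b)\bigr).
$$
Proposition~\ref{energy-proposition} and Lemma~\ref{variational} now show
that for all $a,b\in\mathcal{P}$ the function $\rho=h\,(|a|^2+|b|^2)$
satisfies
\begin{equation}\label{key}
2E(\rho)\leqslant\sum_{k=0,1}
\Bigl(\bigl(B_k(a,a)-B_k(b,b)\bigr)^2+4|B_k(a,b)|^2\Bigr).
\end{equation}

By the spectral theorem, $\mathcal{P}$ has a $B_0$-orthonormal basis
$e_1,e_2,e_3$ in which $B_1$ is diagonal, with real entries
$\mu_1\leqslant\mu_2\leqslant\mu_3.$ (The usual proof works over
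$\mathbb{H}$: minimize $B_1(e,e)$ on the $B_0$-unit sphere, and repeat in
the orthogonal complement of a minimizer.)

Choose $z_0\in\mathbb{C}$ at which neither $e_1$ nor $e_3$ vanishes.
Multiplying $e_3$ on the right by a unit quaternion, we may assume that
$\bar e_1e_3$ is a positive real number at $z_0.$ The continuous function
$$
f=h\re(\bar e_1e_3)
$$
is then positive at $z_0.$ It has mean zero with respect to $dA,$ because
$B_0(e_1,e_3)=0.$ So $f$ is not constant, and $E(f)>0.$

For $t>0$ consider the two pairs $(a,b_+)$ and $(a,b_-),$ where
$$
a=e_2,\qquad b_\pm=\frac{e_1\pm te_3}{\sqrt{1+t^2}}.
$$
Denote the corresponding functions $\rho$ by $\rho_\pm,$ and put
$\delta_1=\mu_2-\mu_1\geqslant0$ and $\delta_2=\mu_3-\mu_2\geqslant0.$ We have
$B_0(a,a)=B_0(b_\pm,b_\pm)=1$ and $B_0(a,b_\pm)=B_1(a,b_\pm)=0.$ Only one
term survives on the right-hand side of~\eqref{key}, and
$$
2E(\rho_\pm)\leqslant\left(\mu_2-\frac{\mu_1+t^2\mu_3}{1+t^2}\right)^2
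=\left(\frac{\delta_1-\delta_2t^2}{1+t^2}\right)^2.
$$
On the other hand,
$$
\rho_+-\rho_-=\frac{4t}{1+t^2}\,f,\qquad
E(\rho_+-\rho_-)\leqslant2E(\rho_+)+2E(\rho_-).
$$
It follows that
$$
0<8E(f)\leqslant\left(\frac{\delta_1}{t}-\delta_2t\right)^2
\qquad\text{for all }t>0.
$$
But the right-hand side has infimum zero. It vanishes at
$t=\sqrt{\delta_1/\delta_2}$ if $\delta_1,\delta_2>0,$ it tends to zero as
$t\to0$ if $\delta_1=0,$ and it tends to zero as $t\to\infty$ if
$\delta_2=0.$ This contradiction proves~\eqref{strict}, and with it
Theorem~\ref{main}. $\Box$

\begin{Remark}
The same argument proves the inequality
$\bar\lambda_2(\mathbb{S}^2,g)<16\pi$ of~\cite{Nad,Pet14}. One normalizes
the area to $16\pi,$ replaces $\mathbb{H}$ by $\mathbb{C}$ and
$\mathcal{P}$ by the complex polynomials of degree at most $2,$ and takes
$h=e^\psi(1+|z|^2)^{-2}.$
\end{Remark}

\end{document}
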